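\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\loss}{\mathrm{loss}}
\title{Hard Deadlines and Sampled Prices in Switched Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A real time packet is lost if it misses its deadline. A single link with random arrivals at load $1-\eps$ can meet a deadline of $D$ slots while losing a fraction of order $e^{-\Theta(\eps D)}/D$ of its packets. In an input-queued switch a packet needs two ports at once. There the standard way to get a guarantee independent of the number of ports is to schedule in frames, which loses order $1/\sqrt D$ at full load and has exponent $\eps^2D$ below it.

We close this gap. For every switch size and all admissible Poisson or Bernoulli rates, we give an online policy under which \emph{every flow} loses a fraction $O(e^{-\Omega(\eps D)}/D)$, where $\eps\ge0$ is the spare capacity of the flow's busier port. Up to the two constants, this bound cannot be improved even with knowledge of the future. It also holds for end-to-end deadlines in any network of switches with routes of bounded length. The policy decouples the packets through Lagrangian prices on the ports. The prices are sampled from a bounded range, which acts like a token bucket.
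\end{abstract}

\section{Introduction}
Routers and data center fabrics are built from \emph{input-queued switches}. In each time slot such a switch connects its input ports to its output ports by a matching, and moves one packet across each matched pair. Much of the traffic, such as voice, video and control messages, has to arrive within a fixed time. The designer must then trade the deadline $D$ against the fraction of packets that miss it.

For one link this tradeoff is classical. The backlog is a random walk in an interval of length $D$, and packets are lost only at the upper end. The loss is of order $1/D$ at full load, and it decays like $e^{-\Theta(\eps D)}$ at load $1-\eps$. A switch is harder, because a port can have a backlog and still be idle when the ports it needs are taken. The usual remedy is to collect the arrivals of a frame of $\Theta(D)$ slots and serve them together \cite{HK,NMC}. But the work that a frame brings to a port fluctuates by $\sqrt D$. The loss becomes $1/\sqrt D$ at full load, and the exponent becomes $\eps^2D$.

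This raises the question that we settle: \emph{can a switch of any size, under any admissible rates, offer each flow the tradeoff of a single link?}

The closest line of work concerns the mean backlog of an $n\times n$ switch that never drops packets. Shah, Tsitsiklis and Zhong \cite{STZ11} asked whether it can be made $O(n/\eps)$. Shah, Walton and Zhong \cite{SWZ} obtained $O(n/\eps+n^3)$, together with exponential tails. For uniform rates, refinements of the frame method \cite{STZ16,XZ} have led to the recent bound of Ameen and Wang \cite{AW}, which is $O(n\,\eps^{-2^k/(2^k-1)}\log\max\{n,1/\eps\})$ for a parameter $k\ge2$ as $\eps\to0$. The deadline question differs in three ways.

First, a bound on the mean is too weak. Suppose the mean delay were $O(1/\eps)$, as conjectured. Thinning full load to $1-\eps$ and applying Markov's inequality would bound the loss by $O(\eps+1/(\eps D))$. This is again $1/\sqrt D$ at best.

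Second, a deadline is a promise to an individual flow. The rate of a flow can be arbitrarily small, so a bound on the total backlog says little about it.

Third, we want no dependence on $n$. If $D$ is fixed and $n$ is large, then in almost every frame some port is overloaded. A union bound over the ports is therefore unavailable, and the damage from an overloaded port has to stay local.

Our starting point is the treatment of bandwidth constraints in ad exchanges by Chakraborty, Even-Dar, Guha, Mansour and Muthukrishnan \cite{CEGMM}. They impose each constraint only on average, and use one Lagrangian price per constraint to decouple the requests. They then show that enforcing the constraints by token buckets of size $\sigma$ costs only $O(1/\sigma)$. Buckets alone do not schedule a switch, since they do not make two ports free in the same slot. We therefore move the bucket into the price. Each price is confined to $[0,\sigma]$, and a packet advances at a speed set by the prices on its route. If the prices are \emph{sampled} according to the dual objective, the resulting system can be solved exactly. A port is then overloaded only through the density of its price at $\sigma$, and on average this density is at most $1/\sigma$.

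\subsection{Real Time Switching: The Model}
A network is a finite collection of switches, each with its own input and output ports. We index ports by $u$ and flows by $f$. Slot $t$ is the time interval $[t,t+1)$, for $t=0,1,\ldots$.
\begin{enumerate}
\item Each of the finitely many flows has a \emph{route} of at most $L$ hops. A hop is a pair consisting of an input and an output of one switch. A route uses no port twice.
\item In each slot the number of new packets of flow $f$ is Poisson or Bernoulli with known mean $\lambda_f>0$. These numbers are independent across flows and slots.
\item In each slot a set of packets is chosen to make their next hop, such that no two use the same port. A packet that arrives in slot $t$ must make all its hops in slots $t+1,\ldots,t+D$. Otherwise it is \emph{lost}.
\end{enumerate}
A single switch has $L=1$. An ordinary link is a switch with one input and one output.

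\smallskip\noindent{\bf (i) Loads.} The load of port $u$ is $\rho_u=\sum_{f\ni u}\lambda_f$. The rates are \emph{admissible} if $\rho_u\le1$ for all $u$. We write $\eps_u=1-\rho_u$ and $\eps_f=\min_{u\in f}\eps_u$.

\smallskip\noindent{\bf (ii) Objective.} We measure each flow separately.
\begin{definition}
The loss of flow $f$ is
\[
\loss_f=\limsup_{N\to\infty}\frac{\E[\text{number of lost packets of $f$ that arrived in the first $N$ slots}]}{\lambda_fN}.
\]
\end{definition}

\noindent{\bf (iii) Comparison Class.} Our policies are randomized and online. We compare them with \emph{clairvoyant} schedules, which know all arrivals in advance.

\subsection{Results, Roadmap and Further Related Work}
The constants $C,c,C',c'$ below are positive and absolute.

\begin{theorem}\label{main}
For every network, all admissible rates and every integer $D\ge1$, there is an online policy such that every flow $f$ has
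\[
\loss_f\le\frac{CL^4}{D}\exp\left(-\frac{c\,\eps_fD}{L^3}\right).
\]
In particular, $\loss_f\le(C/D)e^{-c\eps_fD}$ in a single switch of any size.
\end{theorem}

The bound for a flow depends only on the loads of its own ports. Congestion elsewhere has no effect on it. The dependence on load and deadline is the best possible:

\begin{theorem}\label{lower}
Let $u$ be a port with $1/2\le\rho_u\le1$, and suppose that every Bernoulli flow through $u$ has rate at most $1/4$. Under any clairvoyant schedule, some flow through $u$ has $\loss_f\ge(c'/D)e^{-C'\eps_uD}$.
\end{theorem}

Some restriction on Bernoulli rates is needed, since a lone Bernoulli flow never has to wait. Now fix $L$, and suppose that a busiest port has load $1-\eps$ and satisfies the hypothesis of Theorem~\ref{lower}. The solution of $ye^y=z$ is $\Theta(\log(1+z))$ for all $z>0$. So the two theorems show that the least deadline at which all flows can have loss at most $\alpha\in(0,1)$ is
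\[
\Theta\left(\frac1\eps\log\Big(1+\frac\eps\alpha\Big)\right),\qquad\text{read as $\Theta(1/\alpha)$ when $\eps=0$.}
\]
This holds for online and clairvoyant schedules alike.

Next we allow overload and routing. Each packet of flow $f$ has a value $w_f\ge0$, and may take any route from a given set of routes of at most $L$ hops.

\begin{theorem}\label{value}
For arbitrary rates, there is an online policy whose long-run expected value delivered on time is at least $1-O(L^4/D)$ times that of any clairvoyant schedule.
\end{theorem}

These results concern what online policies can achieve. The policy draws exact samples from a log-concave density on a box, and we do not analyze its running time. We have not optimized the powers of $L$.

\smallskip\noindent{\bf Roadmap:} Section~\ref{prelim} lists the tools and fixes notation. Section~\ref{smooth} smooths Poisson traffic in a virtual system, and Section~\ref{sched} turns the virtual system into a schedule. Section~\ref{bucket} treats Bernoulli arrivals and full load, and proves Theorem~\ref{main}. Section~\ref{total} proves Theorem~\ref{value}. The lower bound is in Appendix~\ref{app}.

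\smallskip\noindent{\bf Further Related Work:} Deng et al.\ \cite{DWCHH} study switches with hard deadlines when the arrivals are synchronized with the frames. For multihop networks, Singh and Kumar \cite{SK} use prices to decouple packets with end-to-end deadlines under average constraints. Tsanikidis and Ghaderi \cite{TG} come within a fraction $\alpha$ of the optimal value when link capacities are of order $\alpha^{-2}\log(L/\alpha)$. Their result allows short and unequal deadlines, and is incomparable with Theorem~\ref{value}. On links of unit capacity, simulating such capacities by frames takes a deadline of order $L\alpha^{-2}\log(L/\alpha)$, whereas Theorem~\ref{value} needs $O(L^4/\alpha)$.

Our virtual system is a relative of the store-and-forward allocation of Massouli\'e, Bonald and Prouti\`ere (see \cite{BP}). Emulating that allocation in a switch is the idea of \cite{SWZ}, who also convert other arrivals into Poisson ones. With unbounded prices and no constant term in (\ref{price}) below, our mean speeds would be exactly the store-and-forward rates. Integral formulas for such product form networks appear in \cite{MM}, and independent exponential prices appear in the heavy traffic limit of \cite{KKLW}. The independence of the state from past departures is quasi-reversibility \cite{Kelly}. What we add is the bounded price range, which makes the delay bound deterministic, and a flow by flow bound on the overload that this range causes.

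\section{Preliminaries}\label{prelim}
We use three standard results.
\begin{enumerate}
\item (K\"onig \cite{Konig}) The edges of a bipartite multigraph of maximum degree at most $T$ can be split into $T$ matchings.
\item (Beck and Fiala \cite{BF}) Suppose each element of a finite set system lies in at most $k$ sets. Any weights $z_p\in[0,1]$ on the elements can be rounded to $\{0,1\}$ so that the weight of each set changes by at most $k$.
\item (Azuma--Hoeffding \cite{Hoeffding}) Suppose $Y_1,\ldots,Y_M\in[0,2]$ are adapted to a filtration, and each has conditional mean at most $\kappa$ given the past. Then $\Pr[\sum_sY_s\ge M\kappa+a]\le e^{-a^2/(2M)}$ for $a\ge0$.
\end{enumerate}

\noindent{\bf The Setting of Sections~\ref{smooth} and~\ref{sched}.} The flows arrive as independent Poisson processes on $[0,\infty)$ with rates $\mu_f$. The arrivals before an integer time $t$ are known at time $t$. We are given an integer $T$ and numbers $\delta_u\le1$ such that every port satisfies
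\begin{equation}\label{slack}
\sum_{f\ni u}\mu_f\le1-\delta_u,\qquad \delta_uT\ge10L^2.
\end{equation}
\emph{Frame} $j$ is the interval $[jT,(j+1)T)$. We divide each frame into $M=8T^3$ \emph{steps} of length $h=T/M$, so that step $s$ begins at time $sh$. We also write $h'=T/(M-2)$.

A \emph{resource} is a pair $v=(u,m)$ with $u$ a port and $1\le m\le L$. Let $V$ be the set of resources. Flow $f$ uses $(u,m)$ if its $m$-th hop contains $u$, so it uses at most $2L$ resources. For $v=(u,m)$ define
\[
\mu_v=\sum_{f\ni v}\mu_f,\qquad \beta_v=\frac{\delta_u}{2L},\qquad \kappa_v=\mu_v+\beta_v .
\]
The number $\kappa_v$ is the share of port $u$ reserved for $m$-th hops. By (\ref{slack}),
\begin{equation}\label{shares}
\sum_{m=1}^L\kappa_{(u,m)}\le1-\delta_u/2 .
\end{equation}

\section{The Smoothing Problem}\label{smooth}
In this section we serve packets fractionally, on all their resources at once. Every packet will finish within time $T$, and resource $v$ will do little more than $\kappa_vT$ work in a frame.

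\smallskip\noindent{\bf The Relaxation:} Suppose $n_f$ packets of flow $f$ are present. Consider choosing a speed $r_p$ for each packet $p$ by
\[
\max\ \sum_p\Big(\ln r_p-\frac T2r_p\Big)\qquad\text{s.t.}\qquad\sum_{p\text{ uses }v}r_p\le\kappa_v\quad\text{for all }v .
\]

\noindent{\bf Decoupling:} Put a price $x_v$ on the constraint of $v$, and let
\begin{equation}\label{price}
x(f)=\frac T2+\sum_{v\in f}x_v .
\end{equation}
The Lagrangian separates over the packets. A packet of flow $f$ maximizes $\ln r-x(f)r$, so its speed is $1/x(f)$. Up to a constant, the dual objective is
\[
G_n(x)=\sum_v\kappa_vx_v-\sum_fn_f\ln x(f).
\]
We restrict the prices to $[0,\sigma]$ with $\sigma=T/(4L)$. Then $T/2\le x(f)\le T$. Let $\pi(\cdot\mid n)$ be the probability density on $[0,\sigma]^V$ proportional to $e^{-G_n(x)}$.

\smallskip\noindent{\bf The Virtual System:} A \emph{state} $\omega$ is a finite set of packets, each with a flow and a position in $[0,1)$. Let $n(\omega)$ be its vector of packet counts, and let $\omega_s$ be the state at the start of step $s$. Step $s$ proceeds as follows.
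\begin{enumerate}
\item Draw prices $X_s$ from $\pi(\cdot\mid n(\omega_s))$, using fresh randomness.
\item For the duration of the step, move each packet of flow $f$ at speed $1/X_s(f)$. A new packet enters at position $0$ at its arrival time. A packet departs when it reaches position $1$.
\end{enumerate}
All speeds lie in $[1/T,2/T]$. Hence every packet departs within time $T$.

\begin{definition}
The law $\mathcal P$ of a pair $(X,\omega)$ is as follows. The prices $X_v$ are independent, with densities
\[
g_v(x)=\frac{\beta_ve^{-\beta_vx}}{1-e^{-\beta_v\sigma}},\qquad 0\le x\le\sigma .
\]
Given $X$, the positions of the different flows form independent Poisson processes on $[0,1)$, with intensity $\mu_fX(f)$ for flow $f$.
\end{definition}
The initial state $\omega_0$ consists of dummy packets drawn from the $\omega$-marginal of $\mathcal P$, independently of the arrivals. Since $y/(e^y-1)\le e^{-y/2}$ for $y>0$, a resource $v=(u,m)$ has
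\begin{equation}\label{top}
g_v(\sigma)=\frac{\beta_v}{e^{\beta_v\sigma}-1}\le\frac1\sigma e^{-\beta_v\sigma/2}=\frac{4L}T\exp\Big(-\frac{\delta_uT}{16L^2}\Big).
\end{equation}

\noindent{\bf Analysis:} We first show that the system keeps the law $\mathcal P$.

\begin{lemma}\label{stationary}
For every $s$, the pair $(X_s,\omega_s)$ has law $\mathcal P$. It is independent of the numbers of departures of the flows in the steps before $s$. The expected number of departures of flow $f$ in a step is $\mu_fh$.
\end{lemma}
\begin{proof}
Under $\mathcal P$, the joint density of the prices and the counts is
\begin{equation}\label{joint}
\prod_vg_v(x_v)\prod_fe^{-\mu_fx(f)}\frac{(\mu_fx(f))^{n_f}}{n_f!}.
\end{equation}
The sum $\sum_f\mu_fx(f)$ equals $\sum_v\mu_vx_v$ plus a constant. So, as a function of $x$, (\ref{joint}) is proportional to $e^{-G_n(x)}$. Given the prices and the counts, the positions are independent and uniform. Hence $\pi(\cdot\mid n(\omega))$ is the conditional law of $X$ given $\omega$ under $\mathcal P$. This proves the claim for $s=0$.

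Assume the claim for $s$. Condition on $X_s$ and on the earlier departure counts, and put $d=h/X_s(f)<1$. The packets of $f$ that depart in step $s$ are those in $[1-d,1)$. Their number is Poisson with mean $\mu_fX_s(f)d=\mu_fh$, which does not depend on $X_s$. The other packets move to form a Poisson process of intensity $\mu_fX_s(f)$ on $[d,1)$. The new arrivals form one of the same intensity on $[0,d)$. These three parts are independent, and so are the different flows.

Thus $(X_s,\omega_{s+1})$ has law $\mathcal P$ and is independent of the departure counts through step $s$. Redrawing the prices from their conditional law given $\omega_{s+1}$ preserves both properties.
\end{proof}

The load of resource $v$ at the start of step $s$ is
\[
\Lambda_{v,s}=\sum_{f\ni v}\frac{n_f(\omega_s)}{X_s(f)} .
\]
Let $\pi_v(\cdot\mid n)$ be the marginal density of the $v$-th price under $\pi(\cdot\mid n)$. Define the \emph{overload} of $v$ in state $\omega$ as $o_v(\omega)=\pi_v(\sigma\mid n(\omega))$. The next lemma takes the place of complementary slackness.

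\begin{lemma}\label{parts}
$\E[\Lambda_{v,s}\mid\omega_s]\le\kappa_v+o_v(\omega_s)$.
\end{lemma}
\begin{proof}
Let $n=n(\omega_s)$. The density $\pi(x\mid n)$ is smooth on the box, and
\[
\frac{\partial}{\partial x_v}\pi(x\mid n)=\Big(\sum_{f\ni v}\frac{n_f}{x(f)}-\kappa_v\Big)\pi(x\mid n).
\]
Integrating over the box gives $\pi_v(\sigma\mid n)-\pi_v(0\mid n)=\E[\Lambda_{v,s}\mid\omega_s]-\kappa_v$.
\end{proof}

A small mean overload would not protect a rare flow whose packets tend to coincide with overloads. We rule this out. Let $N_{f,j}$ be the number of packets of flow $f$ that arrive in frame $j$.

\begin{lemma}\label{correlation}
For all $f,j,v,s$ we have $\E[N_{f,j}\,o_v(\omega_s)]\le4\mu_fT\,g_v(\sigma)$.
\end{lemma}
\begin{proof}
Set $x_v=\sigma$ in (\ref{joint}) and integrate out the other prices. The result is $\Pr[n]\,\pi_v(\sigma\mid n)$, and it is also $g_v(\sigma)\Pr[n\mid X_v=\sigma]$. Summing over $n$ and using Lemma~\ref{stationary}, we get
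\[
\E[o_v(\omega_s)]=g_v(\sigma),\qquad
\E[n_f(\omega_s)\,o_v(\omega_s)]=g_v(\sigma)\,\E_{\mathcal P}[\mu_fX(f)\mid X_v=\sigma]\le\mu_fT\,g_v(\sigma).
\]
A packet that arrives in frame $j$ departs in frame $j$ or $j+1$. Therefore
\[
N_{f,j}\le N^-+n_f(\omega_s)+N^+ ,
\]
where $N^-$ counts the departures of $f$ in frames $j$ and $j+1$ before time $sh$, and $N^+$ counts the arrivals of $f$ in frame $j$ after time $sh$. By Lemma~\ref{stationary}, $N^-$ is independent of $\omega_s$ and has mean at most $2\mu_fT$. The count $N^+$ is also independent of $\omega_s$, and has mean at most $\mu_fT$. Adding the three contributions proves the lemma.
\end{proof}

It remains to control the noise from sampling. For a resource $v$ and a frame $j$, let
\[
W_{v,j}=h'\sum_{s\text{ in frame }j}\Lambda_{v,s},\qquad
O_{v,j}=2h'\sum_{s\text{ in frame }j}o_v(\omega_s).
\]
Call the pair $(v,j)$ \emph{bad} if $W_{v,j}>\kappa_vT+1+O_{v,j}$.

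\begin{lemma}\label{noise}
Conditioned on all arrival times, $(v,j)$ is bad with probability at most $e^{-T}$.
\end{lemma}
\begin{proof}
Any two speeds are within a factor $2$ of each other. So by Lemma~\ref{parts},
\[
\Lambda_{v,s}\le2\,\E[\Lambda_{v,s}\mid\omega_s]\le2(\kappa_v+o_v(\omega_s)).
\]
Put $Y_s=\kappa_v\Lambda_{v,s}/(\kappa_v+o_v(\omega_s))$. Then $0\le Y_s\le2\kappa_v\le2$ and $\Lambda_{v,s}\le Y_s+2o_v(\omega_s)$.

Condition on all arrival times, on $\omega_0$, and on the prices before step $s$. These determine $\omega_s$, and $X_s$ still has law $\pi(\cdot\mid n(\omega_s))$. So the conditional mean of $Y_s$ is at most $\kappa_v$.

If $(v,j)$ is bad, then $h'\sum_sY_s>\kappa_vT+1$, where the sum is over frame $j$. This implies
\[
\sum_sY_s-M\kappa_v>\frac MT-2\kappa_v-\frac2T\ge8T^2-4\ge4T^2 .
\]
By the Azuma--Hoeffding inequality, the probability of this is at most $\exp(-16T^4/(2M))=e^{-T}$.
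\end{proof}

\section{The Scheduling Problem}\label{sched}
We now group the packets into batches that follow the virtual system. Each batch will advance by one hop per frame.

\smallskip\noindent{\bf The Rounding:} Consider a packet $p$ of flow $f$ that arrives in frame $j$. Give it a \emph{credit} of $h'/X_s(f)$ in each step $s$ at whose start it is present. All these steps lie in frames $j$ and $j+1$. Before the first of them, $p$ has moved a distance of at most $2h/T=2/M$. Its total credit is therefore at least $(h'/h)(1-2/M)=1$.

Let $z_p$ be the minimum of $1$ and the credit of $p$ in frame $j$. Then $1-z_p$ is at most its credit in frame $j+1$. At the end of frame $j$, apply the Beck--Fiala theorem to the weights $z_p$ of the packets that arrived in this frame, with one set for each resource. Put $p$ in \emph{batch} $j$ if $z_p$ is rounded to $1$, and in batch $j+1$ otherwise. Thus batch $j$ is known at time $(j+1)T$. The packets of $\omega_0$ are not put in any batch.

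\smallskip\noindent{\bf The Switching Algorithm:} The $m$-th hop of each packet of batch $j$ is planned for frame $j+m$. Let $P_{u,i}$ be the set of packets planned to use port $u$ in frame $i$, including any that have already been discarded. This set is known when frame $i$ starts. In frame $i$ we do the following.
\begin{enumerate}
\item Each port $u$ with $|P_{u,i}|>T$ discards a uniformly random subset of $P_{u,i}$ of size $|P_{u,i}|-T$.
\item At each switch the remaining packets form a bipartite multigraph of degree at most $T$. Split it into $T$ matchings by K\"onig's theorem, and use one in each slot.
\end{enumerate}
Discarding a packet has no effect on the virtual system or on the batches.

\smallskip\noindent{\bf Analysis:} Batches with negative index are empty. For $j<0$ we set $O_{v,j}=0$ and regard $(v,j)$ as not bad.

\begin{lemma}\label{excess}
If none of the pairs $((u,m),i-m)$ with $1\le m\le L$ is bad, then
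\[
|P_{u,i}|\le T+\sum_{m=1}^LO_{(u,m),i-m}.
\]
\end{lemma}
\begin{proof}
Before rounding, the weight of the packets of batch $j$ that use $v$ is at most their total credit in frame $j$, which is at most $W_{v,j}$. The batch is formed by two roundings, and each adds at most $2L$. So if $(v,j)$ is not bad, at most $\kappa_vT+4L+1+O_{v,j}$ packets of batch $j$ use $v$.

Sum this over $v=(u,m)$ and $j=i-m$. By (\ref{shares}) and (\ref{slack}), the terms other than the $O_{v,j}$ add up to at most $T-\delta_uT/2+5L^2\le T$.
\end{proof}

\begin{theorem}\label{core}
Assume (\ref{slack}), and let $\delta_f=\min_{u\in f}\delta_u$. Every packet that is not discarded completes its route within time $(L+2)T$ of its arrival. For every $f$ and $j$, the expected number of discarded packets among those of flow $f$ that arrive in frame $j$ is at most
\[
\mu_fT\cdot\frac{200L^3}T\exp\Big(-\frac{\delta_fT}{16L^2}\Big).
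\]
\end{theorem}
\begin{proof}
A packet that arrives in frame $j$ joins batch $j$ or $j+1$. It makes its hops in order, within frames $j+1,\ldots,j+L+1$. This proves the first claim.

The route of $f$ has at most $2L$ ports. Each is planned for one of two frames, depending on the batch. For each such port $u$ and frame $i$, list the $L$ pairs $((u,m),i-m)$. This gives a list $I$ of at most $4L^2$ pairs, which depends only on $f$ and $j$.

Port $u$ discards a given packet of $P_{u,i}$ with probability at most $(|P_{u,i}|-T)^+/T$. Condition on the run of the virtual system and on the batches. By Lemma~\ref{excess}, each of the $N_{f,j}$ packets is discarded with probability at most
\[
\sum_{(v,j')\in I}\Big(\frac{O_{v,j'}}T+\mathbf 1[(v,j')\text{ is bad}]\Big).
\]
We multiply by $N_{f,j}$ and take expectations. Since $Mh'\le4T/3$, Lemma~\ref{correlation} gives
\[
\E\Big[N_{f,j}\frac{O_{v,j'}}T\Big]\le\frac{2Mh'}T\cdot4\mu_fT\,g_v(\sigma)\le11\mu_fT\,g_v(\sigma).
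\]
By Lemma~\ref{noise}, each indicator contributes at most $\mu_fTe^{-T}$. Every resource in $I$ belongs to a port of $f$. So by (\ref{top}), the total is at most
\[
\mu_fT\cdot4L^2\left(\frac{44L}T\exp\Big(-\frac{\delta_fT}{16L^2}\Big)+e^{-T}\right).
\]
The theorem follows, because $e^{-T}\le(2/T)e^{-T/2}$ and $\delta_f\le1$.
\end{proof}

\section{Handling Bernoulli Arrivals and Full Load: Token Buckets}\label{bucket}
To apply Theorem~\ref{core}, we give the packets \emph{time stamps} that belong to a Poisson process. For a Poisson flow, we stamp each packet with an independent uniform time in its slot. For a Bernoulli flow, we stretch or shrink each slot. A bucket of size $T$ keeps the accumulated stretch bounded.

\begin{lemma}\label{convert}
Consider a Bernoulli flow of rate $0<\lambda\le1-1/T$, and let $128/T\le\gamma\le1$. One can generate a Poisson process of rate $\mu=(1+\gamma)\lambda$, known on $[0,t]$ at each integer time $t$, with the following properties. Each packet of slot $t$ is either dropped or assigned its own point in $[t,t+2T]$. The long-run expected fraction of dropped packets is at most $(512/T)e^{-\gamma T/128}$.
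\end{lemma}
\begin{proof}
Define $a$ by $1-e^{-\mu a}=\lambda$. Then $a\le1/(1-\lambda)\le T$. When slot $t$ starts, the process has been generated on $[0,t+Z_t]$, where $Z_0=0$. We proceed as follows.
\begin{enumerate}
\item If $Z_t>T$, \emph{skip} the slot. That is, drop its packet if there is one, and set $R_t=0$.
\item Otherwise draw $\xi$ from the exponential law of rate $\mu$, conditioned on $\xi\le a$ if the slot has a packet and on $\xi>a$ if it has none. Extend the process by a length $R_t=\min(\xi,a)$. The extension contains no point, except one at its end for the packet if there is one.
\item Extend the process by a further length $U_t=(1-Z_t-R_t)^+$, filled with an independent Poisson process of rate $\mu$. Its points are dummy packets.
\end{enumerate}
Thus $Z_{t+1}=Z_t+R_t-1+U_t\in[0,2T]$, and every assigned point lies in $[t,t+2T]$. Given the history before slot $t$, the variable $\xi$ is exponential with rate $\mu$. So the pieces have the same joint law as if we revealed one Poisson process by these rules, at successive stopping times. The generated process is therefore Poisson.

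In a slot that is not skipped, $\E[R_t]=\lambda/\mu=1/(1+\gamma)$, which lies between $1-\gamma$ and $1-\gamma/2$. If $\lambda\le1/2$, then $R_t\le2$. Otherwise $R_t$ is dominated by an exponential variable of rate $1/2$. In both cases $\E[R_t^2e^{R_t/4}]\le64$. Put $\theta=\gamma/64$. From $e^y\le1+y+y^2e^y/2$ for $y\ge0$ we get
\[
\E[e^{\theta R_t}]\le1+\theta(1-\gamma/2)+32\theta^2=1+\theta\le e^\theta .
\]
In every slot, $e^{\theta Z_{t+1}}\le e^{\theta(Z_t+R_t-1)}+\theta U_t$. In a skipped slot, $e^{\theta Z_t}$ falls by at least $(\theta/2)e^{\theta T}$. Hence
\begin{equation}\label{drift}
\E[e^{\theta Z_{t+1}}-e^{\theta Z_t}]\le\theta\,\E[U_t]-\frac\theta2e^{\theta T}\Pr[Z_t>T].
\end{equation}
Let $q_N$ be the expected fraction of the first $N$ slots that are skipped. Since $\sum_{t<N}U_t=N+Z_N-\sum_{t<N}R_t$, the average of $\E[U_t]$ over these slots is at most $\gamma+q_N+2T/N$. The left sides of (\ref{drift}) for $t<N$ have a nonnegative sum, so
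\[
\tfrac12e^{\theta T}q_N\le\gamma+q_N+2T/N .
\]
As $\theta T\ge2$, this gives
\[
\limsup_Nq_N\le4\gamma e^{-\gamma T/64}\le\frac{512}Te^{-\gamma T/128}.
\]
Whether a slot is skipped is independent of whether it has a packet. So the same bound holds for the fraction of dropped packets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T=\lfloor D/(L+4)\rfloor$ and $c=1/2560$. If $T<512L^2$, then $D<2560L^3$, and the claimed bound exceeds $1$ for a suitable $C$. So assume $T\ge512L^2$, and put
\[
\eta=256L^2/T,\qquad \delta_u=\tfrac12\max(\eps_u,\eta),\qquad \delta_f=\min_{u\in f}\delta_u\ge\eps_f/2 .
\]
The policy has three stages.
\begin{enumerate}
\item If $\eps_f<\eta$, drop each packet of $f$ independently with probability $\eta$. All flows through a port with $\eps_u<\eta$ are thinned. So every port $u$ now has load at most $1-2\delta_u$, and every flow has rate at most $1-\eta\le1-1/T$.
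\item Stamp the packets. For a Bernoulli flow, use Lemma~\ref{convert} with $\gamma=\delta_f\ge128/T$. We obtain independent Poisson processes with rates $\mu_f\le2\lambda_f$. Their load on port $u$ is at most $(1+\delta_u)(1-2\delta_u)\le1-\delta_u$, so (\ref{slack}) holds.
\item Run the algorithm of Section~\ref{sched}, with the stamps as arrival times.
\end{enumerate}
A packet of slot $t$ has its stamp in $[t,t+2T]$. It makes its first hop in a frame after the one containing its stamp, and hence after slot $t$. Unless it is dropped or discarded, it finishes by time $t+(L+4)T\le t+D$.

The three stages lose the following fractions of flow $f$, at most:
\[
\eta\exp\Big(1-\frac{\eps_f}\eta\Big),\qquad
\frac{512}T\exp\Big(-\frac{\eps_fT}{256}\Big),\qquad
\frac{400L^3}T\exp\Big(-\frac{\eps_fT}{32L^2}\Big).
\]
The first bound holds because a flow is thinned only when $\eps_f<\eta$. The second is Lemma~\ref{convert}. The third is Theorem~\ref{core} together with $\mu_f\le2\lambda_f$. Their sum is $O(L^3/T)\exp(-\eps_fT/(256L^2))$. Since $T\ge D/(10L)$, the theorem follows.
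\end{proof}

\section{The Delivered Value Problem}\label{total}
We now prove Theorem~\ref{value}. Because our guarantee holds for each flow, it holds for any assignment of values to the flows.

\smallskip\noindent{\bf The LP Relaxation:} Let $y_{fr}$ be the rate at which flow $f$ is delivered along route $r$.
\[
LP=\max\sum_{f,r}w_fy_{fr}\quad\text{s.t.}\quad
\sum_ry_{fr}\le\lambda_f\ \ \text{for all }f,\qquad
\sum_{f,\,r\ni u}y_{fr}\le1\ \ \text{for all }u,\qquad y\ge0 .
\]
Take any schedule, and consider the packets that arrive in the first $N$ slots and are delivered on time. Their expected numbers, by flow and route, give a feasible solution when divided by $N+D$. So no clairvoyant schedule earns more than $LP$ per slot in the long run.

\smallskip\noindent{\bf The Rounding:} Let $y$ be optimal. Take $T$ and $\eta$ as in the proof of Theorem~\ref{main}. We may again assume $T\ge512L^2$, since otherwise the claim is trivial. Keep each packet of $f$ with probability $(1-\eta)\sum_ry_{fr}/\lambda_f$. Stamp the kept packets, using $\gamma=\eta/2$ for Bernoulli flows. Then assign each point of the resulting process to a route $r$, independently and with probability proportional to $y_{fr}$.

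The pairs $(f,r)$ are now independent Poisson flows. Every port has load at most $(1+\eta/2)(1-\eta)\le1-\eta/2$, so (\ref{slack}) holds with $\delta_u=\eta/2$. By Lemma~\ref{convert} and Theorem~\ref{core}, the real packets of $f$ are delivered on time at rate at least $(1-O(L^3/T))\sum_ry_{fr}$. Multiplying by $w_f$ and summing proves Theorem~\ref{value}. \qed

\section{Conclusion \& Future Work}
Under random arrivals, the matching constraint of a switch costs only a constant factor in the deadline, compared with the busiest port treated as a single link. This holds for every flow, for every size of switch, and at all loads from one half up to full load.

Several questions remain. We do not know the right dependence on the route length. We have assumed known rates and a common deadline. Finally, K\"onig's theorem fails for matchings in general graphs, which model wireless interference. An extension to that setting would have to price odd sets as well as ports.

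\appendix
\section{The Lower Bound}\label{app}
We prove Theorem~\ref{lower} by the usual overflow argument for a single queue. Write $\eps=\eps_u$. Let $b=\lceil\min(D,1/\eps)\rceil$, with $b=D$ if $\eps=0$. Then $b\le D$ and $\eps b\le2$.

\begin{lemma}\label{block}
There is an absolute constant $q>0$ such that the flows through $u$ receive at least $b^2+b$ packets in $b^2$ given slots with probability at least $q$.
\end{lemma}
\begin{proof}
Let $S$ be the number of these packets. Its mean is $(1-\eps)b^2\ge b^2-2b$, and its variance is at least $\frac34\rho_ub^2\ge\frac38b^2$. So $b^2+b$ is at most five standard deviations above the mean. By the Berry--Esseen theorem, the distribution function of a standardized sum of independent Bernoulli and Poisson variables is within $O(1/\sqrt{\mathrm{Var}\,S})$ of the standard normal one. This proves the lemma when $b$ is at least some absolute constant $b_0$.

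Suppose $b<b_0$. Split each Poisson flow into independent flows of rate at most $1/4$. The flows through $u$ can then be divided into two groups, each of total rate at least $1/8$. So a slot has at least two arrivals with probability at least $(1-e^{-1/8})^2$. With probability at least $(1-e^{-1/8})^{2b_0^2}$ this happens in all $b^2$ slots, and then $S\ge2b^2\ge b^2+b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $k=\lceil2D/b\rceil$, so that $k\le3+2\eps D$. Divide time into windows of $kb^2$ slots. By Lemma~\ref{block} and independence, with probability at least $q^k$ a window brings at least $kb^2+kb$ packets that need port $u$. At most $kb^2+D$ of them can cross $u$ in time. In this case any schedule loses at least $kb-D\ge kb/2$ of them.

The expected loss per slot is therefore at least $q^k/(2b)$, which gives
\[
\sum_{f\ni u}\lambda_f\,\loss_f\ge\frac{q^3}{2D}\,e^{-2\ln(1/q)\,\eps D}.
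\]
Since $\sum_{f\ni u}\lambda_f\le1$, some flow through $u$ has at least this loss.
\end{proof}

\end{document}
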